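\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black,urlcolor=black]{hyperref}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\av}[1]{\langle #1\rangle}

\newtheorem{Theorem}{Theorem}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem*{TheoremA}{Theorem A}
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}[Proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Proposition]{Definition}
\newtheorem{Remark}[Proposition]{Remark}
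\newtheorem{Question}{Question}

\begin{document}
\title[The persistence threshold for invariant graphs]{The persistence threshold for invariant graphs of weakly dissipative twist maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 37E40; Secondary 37D10, 37J40}
\keywords{Dissipative twist map, invariant graph, normal hyperbolicity, small divisors}

\begin{abstract}
We determine how large an analytic perturbation of an integrable dissipative twist map must be to destroy its invariant graph, as the Jacobian $\lambda$ tends to one. Li and Wang proved persistence up to size $(1-\lambda)^\gamma$, for every $\gamma>0$, when the external frequency is a Brjuno number. For every frequency with subexponential small divisors we find the threshold, including its leading constant, in terms of the Farey neighbours of the frequency of order $(1+o(1))|\log(1-\lambda)|/(\pi s)$, where $s$ is the width of analyticity. For frequencies of constant type the threshold has order $1/|\log(1-\lambda)|$. For an arbitrary real frequency we find it up to a power of $|\log(1-\lambda)|$ and compute the exact persistence exponent. In particular, persistence for every $\gamma>0$ holds if and only if the small divisors are subexponential.
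\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

An attracting invariant circle survives every perturbation that is small compared with its rate of attraction \cite{HPS}. For dissipative twist maps close to the conservative limit this rate is small, and the general theory covers only very small perturbations. Beyond that range the attractor need not be a graph, or even a curve \cite{ACHM,LeC}. Conformally symplectic KAM theory \cite{CCL} produces invariant circles for weak dissipation, provided that a drift parameter is adjusted to keep the rotation number Diophantine. Here we keep the parameters fixed and look for the exact size of perturbation at which the graph can disappear.

We work with the maps
\begin{equation}\label{F}
 F^\phi_{\lambda,\alpha}(x,y)=\bigl(x+\alpha+\lambda y+\phi(x),\ \lambda y+\phi(x)\bigr)
\end{equation}
of $\T\times\R$, where $\T=\R/\Z$, $1/2\le\lambda<1$, $\alpha\in\R$, and $\phi$ is periodic with zero mean. Their Jacobian is $\lambda$. Throughout,
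\[
 h=1-\lambda,\qquad \ell=\log(1/h).
\]

Several quantitative results are known. Huang, Li and Wang \cite{HLW} showed that $(1-\sqrt\lambda)^2\sim h^2/4$ is the best bound on $\|\phi\|_{C^1}$ that guarantees a $C^1$ graph for all parameters. Kong, Massetti and Wang \cite{KMW} obtained $C^r$ graphs in any dimension, under bounds that are also of order $h^2$. Following ideas of Chenciner \cite{Ch}, Massetti \cite{Ma} treated general analytic perturbations of size comparable to $h$ near Diophantine frequencies. In the opposite direction, Sorrentino and Wang \cite{SW} destroyed all invariant graphs by perturbations that are small in H\"older norms of order less than one. Zhang and Zhou \cite{ZZ} bounded the breakdown amplitude for a fixed potential and fixed dissipation. For analytic perturbations of \eqref{F}, the strongest result that we know is due to Li and Wang \cite{LW}; it is recalled as Theorem~A below.

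\subsection{Notation}
Functions on $\T$ are identified with $1$-periodic functions on $\R$. We write $\av f$ for the mean, $\widehat f_k$ for the Fourier coefficients, $\|f\|_{C^j}=\max_{i\le j}\|f^{(i)}\|_\infty$, and $R_\omega(x)=x+\omega$. For $t\in\R$, $\|t\|$ is the distance to $\Z$. A width $s>0$ is fixed once and for all. Let $\|f\|_s$ be the supremum of $|f|$ on $\T_s=\{|\operatorname{Im}z|<s\}$, and let $\cA_s$ be the space of bounded holomorphic periodic functions on $\T_s$ that are real on $\T$ and have zero mean. We also use the algebra norms
\[
 |f|_\sigma=\sum_k|\widehat f_k|e^{2\pi\sigma|k|},
\]
and the projection $\Pi_K$ onto the modes $0<|k|\le K$.

An \emph{invariant graph} is the graph $\Gamma$ of a continuous function $\Psi:\T\to\R$ such that $F(\Gamma)=\Gamma$, where $F=F^\phi_{\lambda,\alpha}$. There is at most one (Lemma~\ref{lem:graph}). A $C^1$ invariant graph is \emph{$r$-normally attracting} if $T\Gamma$ has a continuous invariant complement $E^s$ such that
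\[
 \sup_\Gamma\|DF^n|_{E^s}\|\qquad\text{and}\qquad
 \sup_\Gamma\|DF^n|_{E^s}\|\cdot\sup_\Gamma\|DF^{-n}|_{T\Gamma}\|^r
\]
tend to zero exponentially as $n\to\infty$.

\begin{Definition}
Let $\delta_0(\lambda,\alpha)$ be the infimum of $\|\phi\|_s$ over those $\phi\in\cA_s$ for which $F^\phi_{\lambda,\alpha}$ has no invariant graph. For an integer $r\ge1$, let $\delta_r(\lambda,\alpha)$ be the infimum over those $\phi\in\cA_s$ for which it has no $r$-normally attracting invariant graph of class $C^r$. We call these numbers the \emph{persistence thresholds}. Clearly $\delta_r\le\delta_0$.
\end{Definition}

The arithmetic of $\alpha$ is measured by
\[
 \beta(\alpha)=\limsup_{q\to\infty}\frac1q\log\frac1{\|q\alpha\|}\in[0,\infty],
\]
with $\beta=\infty$ for rational $\alpha$. The condition $\beta(\alpha)=0$ is strictly weaker than the Brjuno condition.

\subsection{Subexponential frequencies and the sharp threshold}

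In this notation, the persistence assertion of \cite[Theorem~2]{LW} reads as follows.

\begin{TheoremA}[Li and Wang]
If $\alpha$ is a Brjuno number, $r\ge1$ and $\gamma>0$, then $\delta_r(\lambda,\alpha)\ge h^\gamma$ for all $\lambda$ sufficiently close to $1$.
\end{TheoremA}

Since every exponent is allowed, this leaves the true scale open.

\begin{Question}\label{q1}
{\it Does the threshold tend to zero as $\lambda\to1^-$, and if so, what is its asymptotic size?}
\end{Question}

Suppose that $\beta(\alpha)=0$, and define a bounded quadratic form on $\cA_s$ by
\begin{equation}\label{B}
 B(\phi)=\frac\pi2\sum_{k\ge1}\frac{k\cos\pi k\alpha}{\sin^3\pi k\alpha}\,|\widehat\phi_k|^2,
 \qquad
 \kappa_\pm=\sup_{\|\phi\|_s\le1}\pm B(\phi).
\end{equation}
The coefficients of $B$ take both signs, so $0<\kappa_\pm<\infty$. For $K\ge1$, let $\alpha-\Delta_+(K)$ and $\alpha+\Delta_-(K)$ be the fractions with denominator at most $K$ that are nearest to $\alpha$ on the left and on the right. Put
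\begin{equation}\label{D}
 D(K)=\min\left\{\sqrt{\Delta_+(K)/\kappa_+},\ \sqrt{\Delta_-(K)/\kappa_-}\right\}.
\end{equation}

\begin{Theorem}\label{T1}
Let $\beta(\alpha)=0$ and $0<\eta<1$. There is $\lambda_0=\lambda_0(\alpha,s,\eta)<1$ such that, for $\lambda_0\le\lambda<1$ and all integers $1\le r\le h^{-\eta/3}$,
\[
 (1-\eta)\,D\!\left(\frac{(1+\eta)\ell}{\pi s}\right)
 \le\delta_r(\lambda,\alpha)\le\delta_0(\lambda,\alpha)\le
 (1+\eta)\,D\!\left(\frac{(1-\eta)\ell}{\pi s}\right).
\]
\end{Theorem}

As $D(K)=e^{-o(K)}$, the first inequality contains Theorem~A. The last one shows that it cannot be improved, even if only a continuous graph is required.

The formula has a simple interpretation. To leading order the rotation number of the graph is $\alpha-B(\phi)$. A harmonic of order $q$ has size about $e^{-2\pi sq}$, and it can overcome the attraction only when this exceeds $h^2$, that is, when $q<\ell/(\pi s)$. The graph can thus be destroyed as soon as the perturbation is large enough to move the rotation number to a fraction with such a denominator.

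\subsection{Arbitrary frequencies and the persistence exponent}

\begin{Question}\label{q2}
{\it What is the threshold without any arithmetic hypothesis, and for which $\alpha$ is the conclusion of Theorem~A true?}
\end{Question}

For any real $\alpha$, set
\begin{equation}\label{Theta}
 d_q=\min\bigl\{\|q\alpha\|^{1/2},\ e^{2\pi sq}\|q\alpha\|^2\bigr\},\qquad
 \Theta(\lambda,\alpha)=\min_{q\ge1}\max\bigl\{h^2e^{2\pi sq},\ d_q\bigr\}.
\end{equation}
The first entry of $d_q$ corresponds to the mechanism just described. The second corresponds to a resonance that is wide enough to reach $\alpha$ without a shift of the frequency.

\begin{Theorem}\label{T2}
There is $\lambda_0=\lambda_0(s)<1$ such that, for every $\alpha\in\R$, every $\lambda\in[\lambda_0,1)$ and all integers $1\le r\le\ell$,
\[
 \delta_r(\lambda,\alpha)\ge\ell^{-15}\,\Theta(\lambda,\alpha).
\]
Conversely, for every $\alpha\in\R$ there is $C=C(\alpha,s)$ such that, for $\lambda$ sufficiently close to $1$,
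\[
 \delta_0(\lambda,\alpha)\le C\,\Theta(\lambda,\alpha).
\]
\end{Theorem}

\begin{Corollary}\label{C3}
Fix an integer $r\ge0$ and let $\lambda\to1^-$.
\begin{enumerate}
\item For every $\alpha\in\R$, with $\beta=\beta(\alpha)$,
\[
 \limsup\frac{\log\delta_r(\lambda,\alpha)}{\log(1-\lambda)}=
 \begin{cases}
 \dfrac{2\beta}{\beta+4\pi s},&0\le\beta\le\frac{4\pi s}3,\\[3mm]
 2-\dfrac{2\pi s}{\beta},&\frac{4\pi s}3\le\beta\le\infty.
 \end{cases}
\]
In particular, the conclusion of Theorem~A holds for all $\gamma>0$ if and only if $\beta(\alpha)=0$.
\item If $\alpha$ is of constant type, that is, $\inf_{q\ge1}q\|q\alpha\|>0$, then $\ell\,\delta_r(\lambda,\alpha)$ stays between two positive constants. For every other $\alpha$, $\liminf\ell\,\delta_r(\lambda,\alpha)=0$.
\item For almost every $\alpha$, $\delta_r(\lambda,\alpha)=\ell^{-1+o(1)}$.
\end{enumerate}
\end{Corollary}

\begin{Remark}
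The family in \cite{LW} has a further constant $\alpha_2$ in its second component. A vertical translation removes it and replaces $\alpha$ by $\alpha+\lambda\alpha_2/h$. The lower bound of Theorem~\ref{T2} is uniform in $\alpha$, so it applies to that family with no restriction on the parameters.
\end{Remark}

\begin{Remark}
Two points are not settled here. The function $D$ is a step function, and Theorem~\ref{T1} does not describe the passage from one step to the next. When $\beta(\alpha)>0$, we determine the threshold only within the factor $\ell^{15}$, whose exponent we have not tried to optimize.
\end{Remark}

\subsection*{Organization}
Section~\ref{S2} recalls the graph equation and shows that an approximate solution with error much smaller than $h^2$ yields an invariant graph. Section~\ref{S3} constructs two kinds of perturbations without invariant graphs. Section~\ref{S4} proves Theorem~\ref{T1} by a truncated Newton scheme. Section~\ref{S5} proves Theorem~\ref{T2} by a contraction in Fourier norms adapted to one resonance, and deduces Corollary~\ref{C3}.

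\section{The graph equation and approximate solutions}\label{S2}

\subsection{The graph equation}

The first coordinates of an orbit of \eqref{F} satisfy
\begin{equation}\label{orbit}
 x_{n+1}-(1+\lambda)x_n+\lambda x_{n-1}=h\alpha+\phi(x_n).
\end{equation}
The next lemma is the dissipative version of the formula of Herman and Mather \cite{He,Mat}; see \cite{SW} and \cite[Section~2.1]{LW}.

\begin{Lemma}\label{lem:graph}
Let $\phi\in C^1(\T)$ have zero mean. If the graph of $\Psi$ is invariant, then $g=\Id+\alpha+\lambda\Psi+\phi$ is an increasing degree-one homeomorphism of $\R$, $\Psi=\Id-g^{-1}-\alpha$, and
\begin{equation}\label{graph}
 g+\lambda g^{-1}=(1+\lambda)\Id+h\alpha+\phi.
\end{equation}
Equation \eqref{graph} has at most one solution among such homeomorphisms. A solution is bi-Lipschitz and satisfies $\av{g-\Id}=\alpha$.
\end{Lemma}

\begin{proof}
The map $g$ is continuous and injective, and it commutes with $R_1$. It is therefore an increasing homeomorphism. Invariance means that $\Psi\circ g=g-\Id-\alpha$, which gives the formula for $\Psi$ and then \eqref{graph}. Both terms on the left of \eqref{graph} are increasing and their sum is Lipschitz, so both are Lipschitz.

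Computing the area between the graphs of two increasing degree-one homeomorphisms in two ways, with and without sign, gives
\[
 \av{g_1-g_2}=-\av{g_1^{-1}-g_2^{-1}},\qquad \av{|g_1-g_2|}=\av{|g_1^{-1}-g_2^{-1}|}.
\]
The first identity, with $g_2=\Id$, turns the mean of \eqref{graph} into $\av{g-\Id}=\alpha$. For two solutions we have $|g_1-g_2|=\lambda|g_1^{-1}-g_2^{-1}|$, and the second identity forces $g_1=g_2$.
\end{proof}

Given $\omega\in\R$, write $f^\pm=f(\cdot\pm\omega)$ and
\[
 \cL_\omega f=f^+-(1+\lambda)f+\lambda f^-.
\]
For $H=\Id+u$ with $u$ smooth and periodic, put
\begin{equation}\label{M}
 \cM_\omega(H)=\av{H'(H^+-H)}=\omega+\av{u'u^+}.
\end{equation}
If $H'>0$, this is the mean displacement $\av{H\circ R_\omega\circ H^{-1}-\Id}$. Integration by parts gives $\cM_{-\omega}=-\cM_\omega$, and hence
\begin{equation}\label{mean}
 \av{H'\cL_\omega H}=h\,\cM_\omega(H).
\end{equation}

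\subsection{From approximate solutions to invariant graphs}

The following criterion is proved by the classical graph transform \cite{HPS}. Compare \cite[Section~3.3]{LW} and \cite{Ma}.

\begin{Proposition}\label{prop:approx}
There is an absolute constant $c_0>0$ with the following property. Let $r\ge1$ be an integer, let $\omega\in\R$, and let $\phi$ and $H-\Id$ be smooth periodic functions. Put $E=\cL_\omega H-\phi\circ H-h\alpha$ and assume that
\[
 \|H-\Id\|_{C^4}\le\tfrac12,\qquad \|E\|_{C^1}\le(c_0h/r)^2.
\]
Then $F^\phi_{\lambda,\alpha}$ has an $r$-normally attracting invariant graph of class $C^r$.
\end{Proposition}

\begin{proof}
In this proof $C$ and the constants in $O(\cdot)$ are absolute. Set $\eps=c_0h/r$. Introduce coordinates $(\theta,J)$ by
\[
 x=H(\theta),\qquad J=H'(\theta)\bigl(x+\alpha+\lambda y+\phi(x)-H(\theta+\omega)\bigr).
\]
This diffeomorphism has constant Jacobian and sends graphs to graphs. By \eqref{orbit}, the map becomes $G(\theta,J)=(\bar\theta,\bar J)$, where $\det DG=\lambda$ and
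\begin{align*}
 \bar\theta&=H^{-1}\bigl(H(\theta+\omega)+J/H'(\theta)\bigr),\\
 \bar J&=\lambda H'(\bar\theta)\bigl(H(\bar\theta-\omega)-H(\theta)\bigr)-(H'E)(\bar\theta).
\end{align*}
The functions $\bar\theta-\theta-\omega$ and $H'(\bar\theta)(H(\bar\theta-\omega)-H(\theta))-J$ have $C^3$ norm at most $C$ on $|J|\le1$. The first vanishes on $J=0$. The second vanishes there together with its $J$-derivative. Therefore, on $|J|\le\eps$,
\begin{equation}\label{DG}
 \bar J=\lambda J+O(\eps^2),\qquad
 DG=\begin{pmatrix}1+O(\eps)&O(1)\\ O(\eps^2)&\lambda+O(\eps)\end{pmatrix}.
\end{equation}

Let $\mathcal X$ be the convex set of smooth periodic $v$ with $\|v\|_{C^1}\le\eps$. For $v\in\mathcal X$, the map $f_v(\theta)=\bar\theta(\theta,v(\theta))$ satisfies $f_v'\ge m:=1-C\eps$. We take $c_0$ so small that $m>0$ and
\begin{equation}\label{bunch}
 m^{r+2}\ge1-3Cc_0h>\lambda.
\end{equation}
Then $G$ sends the graph of $v$ to the graph of a smooth function $\cT v$. By \eqref{DG}, both $|\cT v|$ and $|(\cT v)'|$ are at most $(\lambda+O(\eps))\eps$. So $\cT\mathcal X\subset\mathcal X$ if $c_0$ is small.

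Along a segment $v_t$ in $\mathcal X$, the identity $\det DG=\lambda$ gives
\[
 (\partial_t\cT v_t)\circ f_{v_t}=\lambda\,\partial_tv_t/f'_{v_t}.
\]
Thus $\cT$ contracts the uniform distance by $\lambda/m$, and $v_n=\cT^n0$ converges uniformly to a function $v_*$ whose graph is invariant. Differentiating $\cT v\circ f_v=\bar J(\cdot,v)$ gives, for $j\ge2$,
\[
 (\cT v)^{(j)}\circ f_v=\lambda(f_v')^{-j-1}v^{(j)}+P_j,
\]
where $P_j$ is bounded in terms of $G$, $j$, $m$ and $\|v\|_{C^{j-1}}$. By \eqref{bunch} and induction on $j\le r+1$, the sequence $(v_n)$ is bounded in $C^{r+1}$. Hence $v_*\in C^r$.

Let $f=f_{v_*}$. In the frame $(1,v_*')$, $(0,1)$ along the graph, $DG$ is upper triangular with diagonal entries $f'\ge m$ and $\lambda/f'\le\lambda/m$. The line field with components $(\varsigma,1)$ in this frame is invariant if
\[
 \varsigma=\lambda(f')^{-2}\,\varsigma\circ f-\partial_J\bar\theta/f'.
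\]
This equation has a continuous solution because $\lambda/m^2<1$. The two quantities in the definition of $r$-normal attraction are then bounded by constant multiples of $(\lambda/m)^n$ and $(\lambda/m^{r+1})^n$.
\end{proof}

\section{Destruction by a single resonance}\label{S3}

\subsection{An obstruction along orbits}

An invariant graph cannot contain a periodic focus. This is a familiar cause of breakdown \cite{ACHM}, and a general statement for conformally symplectic twist maps is in \cite{ZZ}. We need the following quantitative form.

\begin{Lemma}\label{lem:jacobi}
Let $\phi\in C^1(\T)$ have zero mean, let $g$ solve \eqref{graph}, and let $x_n=g^n(x_0)$. Suppose that $c_n>0$, $c_nc_{n+1}\le b$, and
\[
 \phi'(x_n)c_n=c_{n+1}-(1+\lambda)c_n+\lambda c_{n-1}-k/c_n\qquad(n\in\Z)
\]
for some constants $b,k$. Then $k\le bh^2$.
\end{Lemma}

\begin{proof}
Since $g$ is bi-Lipschitz, a diagonal argument gives a sequence $t\to0$ along which $(g^n(x_0+t)-x_n)/t$ converges to some $\xi_n>0$ for every $n$. By \eqref{orbit},
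\[
 \xi_{n+1}-(1+\lambda)\xi_n+\lambda\xi_{n-1}=\phi'(x_n)\xi_n.
\]
Put $b_n=c_nc_{n+1}$ and $m_n=\xi_{n+1}c_n/(\xi_nc_{n+1})>0$. Subtracting the two recurrences, after multiplying them by $c_n^2/\xi_n$ and $c_n$, gives
\[
 b_n(m_n-1)-\lambda b_{n-1}(1-1/m_{n-1})=-k.
\]
Thus $S_n=b_n(m_n-1)$ satisfies
\[
 S_n-S_{n-1}=b_{n-1}\bigl(1+\lambda-m_{n-1}-\lambda/m_{n-1}\bigr)-k\le b(1-\sqrt\lambda)^2-k\le bh^2-k.
\]
Since $S_n>-b$ for all $n$, the last number cannot be negative.
\end{proof}

\subsection{Breaking a periodic graph}

Li and Wang \cite[Section~4]{LW} observed that a conjugate of a rational rotation with mean displacement $\alpha$ defines a zero-mean perturbation whose invariant graph consists of periodic points. We start from their construction and add one resonant harmonic of amplitude $h^2/q$.

\begin{Proposition}\label{prop:break}
Let $\omega=p/q$ be in lowest terms. Let $H$ be a smooth increasing degree-one lift such that
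\[
 \cM_\omega(H)=\alpha,\qquad |\log H'|\le\tau\le\tfrac12,\qquad qhe^{q\tau}\le\tfrac13.
\]
Define $\phi$ by
\begin{equation}\label{phibreak}
 \phi(H(\theta))=\cL_\omega H(\theta)-h\alpha+\frac{h^2}q\,\frac{\sin2\pi q\theta}{H'(\theta)}.
\end{equation}
Then $\av\phi=0$, and $F^\phi_{\lambda,\alpha}$ has no invariant graph.
\end{Proposition}

\begin{proof}
The mean vanishes by \eqref{mean}. Suppose that $g$ solves \eqref{graph}. Write any orbit of $g$ as $x_n=H(t_n+n\omega)$, and put $z_n=t_{n+1}-t_n$. With $\theta=t_n+n\omega$, equations \eqref{orbit} and \eqref{phibreak} give
\[
 \bigl[H(\theta+\omega+z_n)-H(\theta+\omega)\bigr]-\lambda\bigl[H(\theta-\omega)-H(\theta-\omega-z_{n-1})\bigr]
 =\frac{h^2\sin2\pi qt_n}{qH'(\theta)}.
\]
By the mean value theorem,
\begin{equation}\label{zrec}
 z_n=A_nz_{n-1}+A_n'\,\frac{h^2}q\sin2\pi qt_n,\qquad 0<A_n,A_n'\le e^{2\tau}.
\end{equation}

\smallskip\noindent\emph{Monotone runs are long.}
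We claim that each $n$ with $z_n\ne0$ belongs to a block of $q$ consecutive indices on which $z$ has the same strict sign. Otherwise, treating the negative case, there are $i<j<i+q$ with
\[
 z_{i-1}\ge0,\qquad z_i,\dots,z_{j-1}<0,\qquad z_j\ge0.
\]
By \eqref{zrec}, $\sin2\pi qt_i<0<\sin2\pi qt_j$. So $\sin2\pi qt$ vanishes somewhere in $[t_j,t_i]$. With $T=t_i-t_j>0$, it follows that $|\sin2\pi qt_n|\le2\pi qT$ for $i\le n\le j$. Since $z_{i-1}\ge0>z_i$, \eqref{zrec} gives $|z_i|\le2\pi e^{2\tau}h^2T$. It then gives $|z_n|\le2\pi qe^{2q\tau}h^2T$ for $i\le n<j$. Summing, we get
\[
 T\le2\pi q^2e^{2q\tau}h^2T\le\tfrac{2\pi}9T,
\]
which is impossible. The positive case is symmetric.

\smallskip\noindent\emph{The function $P=g^q-\Id-p$ changes sign.}
Note that $P(x_n)$ has the sign of $t_{n+q}-t_n$. If $P\ge0$ everywhere, the claim gives $z_n\ge0$ along every orbit. This means that $g\ge H\circ R_\omega\circ H^{-1}$. Both maps have mean displacement $\alpha$, so they coincide. Then \eqref{zrec} gives $\sin2\pi qt=0$ for all $t$, which is absurd. The case $P\le0$ is excluded in the same way.

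\smallskip\noindent\emph{The graph contains a forbidden orbit.}
If $P(x_0)=0$, then $t_{n+q}=t_n$ for all $n$. By the claim, $t_n$ is constant, and by \eqref{zrec} its value lies in $\frac1{2q}\Z$. Suppose that every zero of $P$ lies in $H(\frac1q\Z)$. Since $\gcd(p,q)=1$, the zero set of $P$ on the circle is then a single orbit of period $q$, and $g$ permutes its complementary arcs cyclically. The sign of $P$ is invariant under $g$, so $P$ does not change sign. This is a contradiction.

Hence there is an orbit with $t_n\equiv t$, $\sin2\pi qt=0$ and $\cos2\pi qt=-1$. Differentiating \eqref{phibreak} at $\theta=t+n\omega$, we see that Lemma~\ref{lem:jacobi} applies with $c_n=H'(t+n\omega)$, $b=e$ and $k=2\pi h^2$. It yields $2\pi\le e$, the final contradiction.
\end{proof}

We shall take $H=\Id+tU$, where $U$ is a fixed real trigonometric polynomial and $t>0$ is small. Then $\tau=Ct$ is admissible, with $C=C(U,s)$. By the contraction principle, $H^{-1}$ is holomorphic on $\T_s$ and moves points by at most $Ct$. Since $\cL_\omega H=h\omega+t\cL_\omega U$, the function \eqref{phibreak} belongs to $\cA_s$ and
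\begin{equation}\label{size}
 \|\phi\|_s\le t\|\cL_\omega U\|_{s+Ct}+h|\omega-\alpha|+2h^2e^{2\pi q(s+Ct)}.
\end{equation}

\subsection{Capture by a wide resonance}

\begin{Proposition}\label{prop:capture}
Let $\alpha\in\R$, $q\ge1$, $\mu=\|q\alpha\|$ and $A=500(h^2+\mu^2)$. If $\phi(x)=(A/q)\sin2\pi qx$, then $F^\phi_{\lambda,\alpha}$ has no invariant graph. Consequently,
\[
 \delta_0(\lambda,\alpha)\le500\,\bigl(h^2+\|q\alpha\|^2\bigr)e^{2\pi sq}.
\]
\end{Proposition}

\begin{proof}
Suppose that $g$ solves \eqref{graph}. By uniqueness it commutes with $R_{1/q}$. Choose $p\in\Z$ so that $a=q\alpha-p$ has modulus $\mu$. Then $G(x)=qg(x/q)-p$ is a degree-one lift. It solves \eqref{graph} with $a$ and $A\sin2\pi x$ in place of $\alpha$ and $\phi$. For $z=G-\Id$ this means that
\begin{equation}\label{zeq}
 z(x)-\lambda z(G^{-1}(x))=ha+A\sin2\pi x,\qquad \av z=a.
\end{equation}
Note that $A\ge1000h\mu$.

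If $z$ changes sign, it has at least two zeros on $\T$. They are fixed points of $G$, so they solve $A\sin2\pi x=-ha$. This equation has exactly two solutions, and at one of them $2\pi A\cos2\pi x\le-\pi A<-h^2$. This contradicts Lemma~\ref{lem:jacobi} with $c_n=1$.

So $z$ has constant sign. Conjugating by $x\mapsto-x$ if necessary, we assume that $z\ge0$ and $a=\mu$. Choose $x_0\in[1/4,5/12]$ with $z(x_0)\le6\mu$, and put $x_j=G^{-j}(x_0)$. We show by induction that
\[
 x_j\in[1/12,5/12],\qquad z(x_j)\le6\mu-jA/4.
\]
If this holds up to $j$, then \eqref{zeq} gives $\lambda z(x_{j+1})\le z(x_j)-A/2$. Since $hz(x_j)\le A/4$, we obtain $z(x_{j+1})\le z(x_j)-A/4$. Moreover,
\[
 0\le x_0-x_{j+1}=\sum_{i=1}^{j+1}z(x_i)\le\sum_{i\ge1}\max\{6\mu-iA/4,0\}\le\frac{72\mu^2}A<\frac16.
\]
This closes the induction. For large $j$ it contradicts $z\ge0$.
\end{proof}

\section{A truncated Newton scheme and the sharp threshold}\label{S4}

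\subsection{One Newton step}

We use the Lagrangian form of the Newton method due to Levi and Moser \cite{LM}, with the drift treated as an unknown as in \cite{CCL}. The Fourier cutoff is kept fixed, as in the averaging arguments of Nekhoroshev theory \cite{Ne}. For $\phi\in\cA_s$, define
\[
 E_\omega(H)=\cL_\omega H-\phi\circ H-h\cM_\omega(H),\qquad N_\sigma(u)=|u|_\sigma+|u'|_\sigma.
\]
By \eqref{mean}, $\av{H'E_\omega(H)}=0$ for every $H$. We shall often use the elementary bound
\begin{equation}\label{divisor}
 |e^{2\pi it}-\lambda|=|1-\lambda e^{-2\pi it}|\ge\|t\|\qquad(t\in\R,\ 1/2\le\lambda\le1).
\end{equation}

\begin{Lemma}\label{lem:newton}
Let $0<s_0<s$. There are $c_1,C>0$, depending only on $s$ and $s_0$, with the following property. Let $\phi\in\cA_s$ with $\|\phi\|_s\le1$, and let $\sigma\le s_0$, $\nu\ge0$ and $\tau>0$ satisfy $\bar\sigma:=\sigma-2\nu-\tau>0$. Suppose that $\omega$, $K$ and $A$ satisfy
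\[
 A\ge\max\{1,1/\tau\},\qquad A\|k\omega\|\ge e^{-2\pi\nu|k|}\quad(0<|k|\le K).
\]
Let $H=\Id+u$, with $u$ a real trigonometric polynomial. Put $\eps=|E_\omega(H)|_\sigma$ and assume that $N_\sigma(u)+A^3\eps\le c_1$. Then there is a real trigonometric polynomial $w$ such that $\bar H=H+H'w$ satisfies
\[
 N_{\bar\sigma}(\bar H-H)\le CA^3\eps,\qquad
 |E_\omega(\bar H)|_{\bar\sigma}\le CA^4\bigl(\eps+h+e^{-2\pi\tau K}\bigr)\eps.
\]
For fixed $K$, the polynomial $w$ depends continuously on $(\omega,H)$.
\end{Lemma}

\begin{proof}
Write $E=E_\omega(H)$, $\Pi=\Pi_K$ and $b=H'(H')^+$. For small $c_1$, the functions $H'$, $b$ and their reciprocals lie within $1/2$ of $1$ in the norm $|\cdot|_\sigma$. Define $\chi$ and $w$ in the range of $\Pi$, and $c\in\R$, by
\begin{equation}\label{newtoneq}
 \chi-\lambda\chi^-=-\Pi(H'E),\qquad \av{(\chi+c)/b}=0,\qquad w^+-w=\Pi\bigl((\chi+c)/b\bigr).
\end{equation}
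They depend continuously on $(\omega,H)$, and \eqref{divisor} gives
\[
 |\chi|_{\sigma-\nu}+|c|\le CA\eps,\qquad |w|_{\sigma-2\nu}\le CA^2\eps.
\]
The inequality $|f'|_{\bar\sigma}\le\tau^{-1}|f|_{\bar\sigma+\tau}$ now yields the first assertion.

The functions $T_1=(1-\Pi)(H'E)$ and $T_2=(1-\Pi)((\chi+c)/b)$ have zero mean. They contain only modes $|k|>K$, so
\[
 |T_1|_{\bar\sigma}+|T_2|_{\bar\sigma}\le CAe^{-2\pi\tau K}\eps.
\]
Put $X=b(w^+-w)=\chi+c-bT_2$. Since $E'=\cL_\omega H'-(\phi'\circ H)H'$, direct expansion gives
\[
 \cL_\omega(H'w)-(\phi'\circ H)H'w=E'w+\frac{X-\lambda X^-}{H'}.
\]
Together with \eqref{newtoneq}, this shows that $\cL_\omega\bar H-\phi\circ\bar H=h\cM_\omega(H)+Z$, where
\begin{gather*}
 Z=E'w+\frac{T_1+hc-bT_2+\lambda(bT_2)^-}{H'}-R,\\
 R=\phi\circ\bar H-\phi\circ H-(\phi'\circ H)H'w.
\end{gather*}
If $|f|_{\bar\sigma}\le(s-s_0)/2$, then $|e^{2\pi ikf}|_{\bar\sigma}\le e^{\pi(s-s_0)|k|}$. Summing the Fourier series of $\phi''$, we get $|\phi''\circ(\Id+f)|_{\bar\sigma}\le C$. For small $c_1$, Taylor's formula therefore gives $|R|_{\bar\sigma}\le CA^4\eps^2$. Also $|E'w|_{\bar\sigma}\le CA^3\eps^2$. Thus $Z$ obeys the bound claimed for $E_\omega(\bar H)$. Finally, \eqref{mean} gives $E_\omega(\bar H)=Z-\av{\bar H'Z}$.
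\end{proof}

\subsection{Persistence}

For the rest of this section $\beta(\alpha)=0$, and constants may depend on $\alpha,s,\eta$. Let $\cU\phi$ be the zero-mean solution of $U(\cdot+\alpha)-2U+U(\cdot-\alpha)=\phi$. Its coefficients are $-\widehat\phi_k/(4\sin^2\pi k\alpha)$, and Parseval's identity gives
\begin{equation}\label{BU}
 B(\phi)=\av{(\cU\phi)'\,\cU\phi(\cdot+\alpha)}.
\end{equation}
Dirichlet's theorem and the condition $\beta(\alpha)=0$ imply
\begin{equation}\label{Dsize}
 D(K)\le CK^{-1/2},\qquad D(K)=e^{-o(K)}\quad(K\to\infty).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{T1}, lower bound]
Put $K=(1+\eta)\ell/(\pi s)$ and $D=D(K)$. By \eqref{Dsize}, $D\to0$ and $D=h^{o(1)}$ as $h\to0$. Let $\phi\in\cA_s$ satisfy $\delta:=\|\phi\|_s\le(1-\eta)D$. We let $\omega$ range over
\[
 I=\bigl[\alpha-(1-\eta)\kappa_+D^2,\ \alpha+(1-\eta)\kappa_-D^2\bigr].
\]
By \eqref{D}, $|\omega-p/k|\ge\eta|\alpha-p/k|$ for all $p\in\Z$ and $1\le k\le K$. Hence
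\begin{equation}\label{omegadiv}
 \|k\omega\|\ge\eta\|k\alpha\|\ge\eta\min\{\kappa_+,\kappa_-\}D^2\qquad(0<|k|\le K).
\end{equation}
All estimates below hold for sufficiently small $h$, uniformly in $\phi$ and $\omega\in I$.

Choose $\zeta\in(0,1/3)$ with $(1+\zeta)(2+\eta)\le(1-3\zeta)(2+2\eta)$. Set $s_0=(1-\zeta)s$ and $N=27/\zeta$. Starting with $H=\Id$ and $\sigma=s_0$, we apply Lemma~\ref{lem:newton} repeatedly, in two stages. The initial error is $|\phi|_{s_0}\le C\delta$.

\smallskip\noindent\emph{A bounded number of steps with bounded constants.}
We make $m=\lceil2N\rceil+1$ steps with $\nu=\tau=\zeta s/(3m)$. By the first inequality in \eqref{omegadiv} and $\beta(\alpha)=0$, the number $A$ can be taken independent of $h$. Since $h+e^{-2\pi\tau K}\le D$, the error after $i$ steps is at most $C\delta D^i$. The first correction is $O(\delta)$, and the others are $O(\delta D)$. So the smallness hypothesis of the lemma holds at each step. We arrive at width $(1-2\zeta)s$ with error at most $\delta D^{2N}$.

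\smallskip\noindent\emph{Steps that use the remaining width.}
Let $n$ be the largest integer such that $h^{(2+\eta)(3/4)^n}\le D^N$. For $0\le j\le n$ put $\eps_j=h^{(2+\eta)(3/4)^{n-j}}$. Then
\[
 D^{2N}\le\eps_0\le D^N,\qquad \eps_{j+1}=\eps_j^{4/3},\qquad \eps_n=h^{2+\eta}.
\]
At step $j=0,\dots,n-1$ we take $\nu=0$ and $\tau=\tau_j$, where $e^{-2\pi\tau_jK}=\eps_j^{(1+\zeta)/3}$. The total loss of width is
\[
 \sum_{j<n}\tau_j=\frac{1+\zeta}{2\pi K}\log\frac{\eps_0}{\eps_n}
 \le\frac{(1+\zeta)(2+\eta)}{2+2\eta}\,s\le(1-3\zeta)s,
\]
so the width never drops below $\zeta s$. We have $1/\tau_j\le K\le CD^{-2}$. By \eqref{omegadiv} we may thus take $A=CD^{-2}$. For $j<n$ we also have $\eps_j\ge h^{9/4}$, whence $h\le\eps_j^{(1+\zeta)/3}$. If the error before step $j$ is at most $\delta\eps_j$, then the error after it is at most
\[
 CD^{-8}\eps_j^{(1+\zeta)/3}\,\delta\eps_j\le CD^{-8+N\zeta/3}\,\delta\eps_{j+1}\le\delta\eps_{j+1}.
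\]
The corrections in this stage add up to $O(\delta D^{N-6})$, so the smallness hypothesis persists.

We obtain $H_\omega=\Id+u_\omega$, depending continuously on $\omega\in I$, such that
\begin{equation}\label{result}
 |E_\omega(H_\omega)|_{\zeta s}\le h^{2+\eta},\qquad |u_\omega|_{\zeta s}\le C\delta,\qquad N_{\zeta s}(u_\omega-w_\omega)\le C\delta D,
\end{equation}
where $w_\omega$ is the first correction.

\smallskip\noindent\emph{Choice of the frequency.}
At the first step $b=1$ and $E=-\phi$. By \eqref{newtoneq}, the coefficients of $w_\omega$ are
\[
 \frac{\widehat\phi_k}{(e^{2\pi ik\omega}-1)(1-\lambda e^{-2\pi ik\omega})}\qquad(0<|k|\le K).
\]
For fixed $k$ the denominator tends to $-4\sin^2\pi k\alpha$, uniformly on $I$. By \eqref{divisor} and \eqref{omegadiv}, its modulus is at least $\eta^2\|k\alpha\|^2$. Since $|\widehat\phi_k|\le\delta e^{-2\pi s|k|}$, dominated convergence gives $\|w_\omega-\cU\phi\|_{C^1}=o(\delta)$. Using \eqref{M}, \eqref{BU} and \eqref{result}, we conclude that
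\begin{equation}\label{drift}
 \cM_\omega(H_\omega)=\omega+B(\phi)+o(\delta^2).
\end{equation}
Now $-(1-\eta)^2\kappa_-D^2\le B(\phi)\le(1-\eta)^2\kappa_+D^2$. Hence $\cM_\omega(H_\omega)-\alpha$ is negative at the left endpoint of $I$ and positive at the right endpoint. Choose $\omega\in I$ at which it vanishes.

For this $\omega$, the function $E_\omega(H_\omega)$ is the error $E$ of Proposition~\ref{prop:approx}. By \eqref{result}, $\|u_\omega\|_{C^4}\le1/2$ and $\|E\|_{C^1}\le Ch^{2+\eta}\le(c_0h/r)^2$ for $r\le h^{-\eta/3}$. The proposition provides the required graph.
\end{proof}

\begin{Remark}
The graph lies in the annulus $|J|\le c_0h$ of the proof of Proposition~\ref{prop:approx}. By \eqref{result} and \eqref{drift}, its height is $O(\delta+h)$ and its rotation number is $\alpha-B(\phi)+o(\delta^2)+O(h)$. For $\delta\ge\sqrt h$, this extends to the whole range of Theorem~\ref{T1} the bounds $O(\delta)$ and $\alpha+O(\delta^2)$ that accompany Theorem~A in \cite{LW}.
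\end{Remark}

\subsection{Sharpness}

\begin{proof}[Proof of Theorem~\ref{T1}, upper bound]
Fej\'er means do not increase $\|\cdot\|_s$, and $B$ converges along them. So there are trigonometric polynomials $f_\pm\in\cA_s$, independent of $h$, with
\[
 \|f_\pm\|_s\le1,\qquad \pm B(f_\pm)>\kappa_\pm(1+\eta/2)^{-2}.
\]
Now let $K=(1-\eta)\ell/(\pi s)$ and $D=D(K)$. By \eqref{D}, there are a sign $\pm$ and a reduced fraction $\omega=p/q$ with $q\le K$ and $\alpha-\omega=\pm\kappa_\pm D^2$. Put $U=\cU f_\pm$. As $h\to0$ we have $\omega\to\alpha$, and \eqref{BU} gives $\av{U'U^+}=B(f_\pm)+o(1)$. Hence the equation $t^2\av{U'U^+}=\alpha-\omega$ has a solution with $0<t\le(1+\eta/2)D$. By \eqref{M}, $H=\Id+tU$ satisfies $\cM_\omega(H)=\alpha$.

Since $q=O(\ell)$ and $t\to0$, we have $qhe^{Cqt}=h^{1-o(1)}$. Proposition~\ref{prop:break} thus gives a perturbation without an invariant graph. In \eqref{size},
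\[
 \|\cL_\omega U\|_{s+Ct}\le1+o(1),\qquad h|\omega-\alpha|=o(D),\qquad h^2e^{2\pi q(s+Ct)}\le h^{2\eta-o(1)}=o(D).
\]
Therefore $\|\phi\|_s\le(1+\eta)D$ for small $h$.
\end{proof}

\section{Arbitrary frequencies and the persistence exponent}\label{S5}

Write $\Theta=\Theta(\lambda,\alpha)$. By Dirichlet's theorem there is $q\le\ell/(2\pi s)$ with $\|q\alpha\|\le2\pi s/\ell$. Thus, for small $h$ and uniformly in $\alpha$,
\begin{equation}\label{Thetasize}
 h^2e^{2\pi s}\le\Theta\le C\ell^{-1/2}\le1.
\end{equation}
Until the lower bound of Theorem~\ref{T2} has been proved, all constants and all smallness conditions on $h$ depend only on $s$. Put $M=\lceil2\ell^2\rceil$.

\subsection{Weights adapted to one resonance}

\begin{Lemma}\label{lem:data}
For small $h$ there are an integer $0\le K\le M$, a subgroup $\Lambda\subset\Z$, and numbers $\sigma,\mu,d$ such that
\begin{equation}\label{data1}
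 \frac1{2\pi\ell}\le\sigma\le s,\qquad \Theta\le d\le\mu^{1/2}\le1,\qquad \Theta e^{-2\pi\sigma(K+1)}\le dh^2,
\end{equation}
and, for $0<|k|\le K$,
\begin{equation}\label{data2}
 \begin{aligned}
 &\|k\alpha\|\ge1/(2M)&&\text{if }k\notin\Lambda,\\
 &\|k\alpha\|\ge\mu\quad\text{and}\quad de^{-2\pi s|k|}\le C\mu^2e^{-2\pi\sigma|k|}&&\text{if }k\in\Lambda.
 \end{aligned}
\end{equation}
\end{Lemma}

\begin{proof}
Let $K_0\ge0$ be the largest integer with $h^2e^{2\pi sK_0}<\Theta$. By \eqref{Thetasize}, $K_0\le\ell/(\pi s)\le M$. If $\|k\alpha\|\ge1/(2M)$ for $1\le k\le K_0$, take $K=K_0$, $\Lambda=\{0\}$, $\sigma=s$ and $\mu=d=1$.

Otherwise let $q\le K_0$ be the least positive integer with $\mu:=\|q\alpha\|<1/(2M)$. Take $K=M$, $\Lambda=q\Z$, $\sigma=1/(2\pi\ell)$ and $d=d_q$. Since $h^2e^{2\pi sq}<\Theta$, the definition \eqref{Theta} forces $d\ge\Theta$. Also $e^{-2\pi\sigma K}\le h^2$, which proves \eqref{data1}.

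The integer $p$ nearest to $q\alpha$ is prime to $q$, by minimality of $q$. For $|k|\le M$ and $k\notin\Lambda$, it follows that $\|k\alpha\|\ge(1-M\mu)/q\ge1/(2M)$. For $k=jq$ with $0<|k|\le M$, we have $\|k\alpha\|=|j|\mu\ge\mu$ and
\[
 de^{-2\pi(s-\sigma)|k|}\le\mu^2e^{2\pi\sigma q}\le e^{1/(\pi s)}\mu^2.\qedhere
\]
\end{proof}

For $k\ne0$ define
\[
 \begin{array}{lll}
 w_k=\mu e^{-2\pi\sigma|k|},&w_k'=e^{-2\pi\sigma|k|}&(k\in\Lambda),\\[1mm]
 w_k=\max\{de^{-2\pi s|k|},\ \mu^{3/2}e^{-2\pi\sigma|k|}\},\quad&w_k'=\mu^{1/2}e^{-2\pi\sigma|k|}\quad&(k\notin\Lambda).
 \end{array}
\]
Write $\Pi=\Pi_K$. On the space $\mathcal P$ of real trigonometric polynomials in the range of $\Pi$, consider the norms
\[
 \|f\|_w=\sum_{k\ne0}|\widehat f_k|/w_k,\qquad \|f\|_{w'}=\sum_{k\ne0}|\widehat f_k|/w'_k.
\]
Both dominate $|f|_\sigma$ and are translation invariant. Differentiation multiplies them by at most $2\pi M$. Let $\nabla_\lambda f=f(\cdot+\alpha)-\lambda f$. The next lemma says that the small divisor $\mu$ costs nothing when $\nabla_\lambda^{-1}$ is applied to a product.

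\begin{Lemma}\label{lem:product}
For $n\ge2$ and $f_1,\dots,f_n\in\mathcal P$,
\begin{align*}
 \|\nabla_\lambda^{-1}\Pi(f_1\cdots f_n)\|_w&\le CM\|f_1\|_w\|f_2\|_w\cdots\|f_n\|_w,\\
 \|\nabla_1^{-1}\Pi(f_1\cdots f_n)\|_{w'}&\le CM\|f_1\|_{w'}\|f_2\|_w\cdots\|f_n\|_w,
\end{align*}
with $C$ independent of $n$. Moreover, $\|\nabla_1^{-1}f\|_{w'}\le2M\|f\|_w$ for $f\in\mathcal P$.
\end{Lemma}

\begin{proof}
Let $k=k_1+\dots+k_n$, with all $k_i\ne0$ and $0<|k|\le K$. By \eqref{divisor} and \eqref{data2}, the first inequality follows from
\[
 w_{k_1}\cdots w_{k_n}\le w_k\quad(k\notin\Lambda),\qquad w_{k_1}\cdots w_{k_n}\le C\mu w_k\quad(k\in\Lambda).
\]
Call $k_i$ \emph{principal} if $k_i\notin\Lambda$ and $w_{k_i}=de^{-2\pi s|k_i|}$. If all $k_i$ are principal, the product is at most $de^{-2\pi s|k|}$, and \eqref{data2} gives the claim. Otherwise we use $w_{k_i}\le\mu^{a_i}e^{-2\pi\sigma|k_i|}$, where $a_i=1/2$ for principal indices, $a_i=1$ for indices in $\Lambda$, and $a_i=3/2$ for the others. Then $\sum a_i\ge2$, except when $n=2$, one index is principal and the other lies in $\Lambda$. In that case $\sum a_i=3/2$ and $k\notin\Lambda$. The claim follows in every case.

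For the second inequality, note that $w'_{k_1}w_{k_2}\cdots w_{k_n}\le\mu^ae^{-2\pi\sigma|k|}$ with $a=1$, except possibly when $n=2$, $k_1\in\Lambda$ and $k_2\notin\Lambda$. In that case we may take $a=1/2$, and $k\notin\Lambda$. So the product is at most $w'_k$ off $\Lambda$ and at most $\mu w_k'$ on $\Lambda$. The same two bounds hold for $w_k$ itself, which gives the last assertion.
\end{proof}

\subsection{Persistence}

Here we solve a truncation of the invariance equation for the graph itself, at the fixed frequency $\alpha$. We then linearize the induced circle map approximately.

\begin{proof}[Proof of Theorem~\ref{T2}, lower bound]
Let $\phi\in\cA_s$ satisfy $\|\phi\|_s\le\ell^{-15}\Theta$, and put $\vartheta=\ell^{-15}\Theta/d$. By \eqref{data1},
\begin{equation}\label{small}
 M^7\vartheta\le C/\ell,\qquad M\vartheta e^{-2\pi\sigma(K+1)}\le C\ell^{-13}h^2.
\end{equation}
Set $\varphi=\Pi\phi$. From $|\widehat\phi_k|\le\vartheta de^{-2\pi s|k|}$ and \eqref{data2}, we obtain
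\[
 \|\varphi\|_w+\|\nabla_\lambda^{-1}\varphi\|_w\le CM^2\vartheta=:R.
\]
For $f,Y\in\mathcal P$ let
\[
 \mathcal N(f,Y)=f(\cdot+\alpha+Y)-f(\cdot+\alpha)=\sum_{j\ge1}\frac{f^{(j)}(\cdot+\alpha)\,Y^j}{j!}.
\]

\smallskip\noindent\emph{Two contractions.}
By Lemma~\ref{lem:product}, the map $\Psi\mapsto\nabla_\lambda^{-1}\Pi\mathcal N(\Psi,\lambda\Psi+\varphi)$ has Lipschitz constant at most $CM^2R=o(1)$ on the ball $\|\Psi\|_w\le2R$. It vanishes at $0$. So this ball contains a solution of
\[
 \nabla_\lambda\Psi=\varphi-\Pi\mathcal N(\Psi,Y),\qquad Y:=\lambda\Psi+\varphi.
\]
By the same lemma, the linear map $v\mapsto\nabla_1^{-1}\Pi\mathcal N(v,Y)$ has norm at most $CM^2R$ for $\|\cdot\|_{w'}$. Hence there is $v\in\mathcal P$ with
\[
 \nabla_1v=-Y-\Pi\mathcal N(v,Y),\qquad \|v\|_{w'}\le CMR.
\]
Put $g=\Id+\alpha+Y$, $V=\Id+v$ and $\omega=\alpha+\av{\mathcal N(v,Y)}$. By \eqref{small}, $\|Y\|_{C^4}+\|v\|_{C^4}\le CM^7\vartheta=o(1)$. So $g$ and $V$ are diffeomorphisms, and $H=V^{-1}$ satisfies $\|H-\Id\|_{C^4}\le1/2$.

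\smallskip\noindent\emph{The errors.}
Define $e_1=\Psi\circ g-Y$ and $e_2=V\circ g-V-\omega$. Let $\Pi^>$ be the projection onto the modes $|k|>K$. The two equations just solved give
\[
 e_1=\av{e_1}+\Pi^>\mathcal N(\Psi,Y),\qquad e_2=\Pi^>\mathcal N(v,Y).
\]
The Taylor series shows that $|\mathcal N(\Psi,Y)|_\sigma+|\mathcal N(v,Y)|_\sigma\le CM^2R^2\le\vartheta$. Since $K\le M$ and $1/\sigma\le CM$, every $f$ satisfies $\|\Pi^>f\|_{C^1}\le CMe^{-2\pi\sigma(K+1)}|f|_\sigma$. To control the mean of $e_1$, observe that
\[
 \av{e_1g'}=\av\Psi-\av{Y(1+Y')}=0.
\]
As $g'>0$ and $\av{g'}=1$, this implies $|\av{e_1}|\le\|\Pi^>\mathcal N(\Psi,Y)\|_\infty$. Summing the Fourier series of $\phi-\varphi$ directly and using \eqref{small}, we arrive at
\begin{equation}\label{errors}
 \|e_1\|_{C^1}+\|e_2\|_{C^1}+\|\phi-\varphi\|_{C^1}\le CM\vartheta e^{-2\pi\sigma(K+1)}\le C\ell^{-13}h^2.
\end{equation}

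\smallskip\noindent\emph{Conclusion.}
Let $g_0=H\circ R_\omega\circ V$. We have
\[
 g=H\circ(V+\omega+e_2),\qquad g^{-1}=H\circ(V-\omega-e_2\circ g^{-1}).
\]
Therefore $\|g-g_0\|_{C^1}+\|g^{-1}-g_0^{-1}\|_{C^1}\le C\|e_2\|_{C^1}$. The definition of $e_1$ gives $g^{-1}=\Id-\alpha-\Psi+e_1\circ g^{-1}$, so that
\[
 g+\lambda g^{-1}=(1+\lambda)\Id+h\alpha+\varphi+\lambda e_1\circ g^{-1}.
\]
Thus $E=\cL_\omega H-\phi\circ H-h\alpha$ satisfies
\[
 E\circ V=(g_0-g)+\lambda(g_0^{-1}-g^{-1})+\lambda e_1\circ g^{-1}+\varphi-\phi.
\]
By \eqref{errors}, $\|E\|_{C^1}\le C\ell^{-13}h^2\le(c_0h/r)^2$ for $r\le\ell$. Proposition~\ref{prop:approx} completes the proof.
\end{proof}

\subsection{Sharpness and the exponent}

\begin{proof}[Proof of Theorem~\ref{T2}, upper bound]
Constants may now depend on $\alpha$. If $2\alpha\in\Z$, Proposition~\ref{prop:capture} with $q=2$ gives $\delta_0\le Ch^2\le C\Theta$. Assume that $2\alpha\notin\Z$. Then there are positive integers $k_\pm$ with $\pm\sin2\pi k_\pm\alpha>0$.

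Let $q$ be the least integer attaining the minimum in \eqref{Theta}, and put $\mu=\|q\alpha\|$. If $d_q=e^{2\pi sq}\mu^2$, Proposition~\ref{prop:capture} gives $\delta_0\le1000\,\Theta$. Otherwise $0<\mu^{1/2}=d_q\le\Theta$. By minimality, $\|k\alpha\|>\mu$ for $1\le k<q$. Hence the integer $p$ nearest to $q\alpha$ is prime to $q$, and Dirichlet's theorem gives $\mu\le1/q$.

Put $\omega=p/q$, so that $|\alpha-\omega|=\mu/q\le\Theta^2\to0$. Let $k=k_\pm$, according to the sign of $\alpha-\omega$, and let $U(\theta)=\sin2\pi k\theta$. By \eqref{M},
\[
 \cM_\omega(\Id+tU)=\omega+\pi kt^2\sin2\pi k\omega.
\]
For small $h$ this equals $\alpha$ for some $t$ with $0<t\le C\sqrt{\mu/q}\le C\min\{\Theta,1/q\}$. Since $h^2e^{2\pi sq}\le\Theta\le1$, we have $q\le\ell/(\pi s)$. So $qhe^{Cqt}\to0$, and Proposition~\ref{prop:break} applies. By \eqref{size},
\[
 \delta_0\le Ct+h\Theta^2+Ch^2e^{2\pi sq}\le C\Theta.\qedhere
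\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C3}]
(1) By Theorem~\ref{T2} we may replace $\delta_r$ by $\Theta$. By \eqref{Thetasize}, the upper limit lies in $[0,2]$. If $\alpha$ is rational, then $\Theta\le Ch^2$ and the limit is $2$. Let $\alpha$ be irrational, so that every $d_q$ is positive, and put
\[
 m=\limsup_{q\to\infty}\frac1q\log\frac1{d_q}=\max\{\beta/2,\ 2\beta-2\pi s\}.
\]
For $0<\gamma<2$, the inequality $\Theta\le h^\gamma$ holds exactly when
\[
 d_q^{1/\gamma}\le h\le e^{-2\pi sq/(2-\gamma)}
\]
for some $q$. It holds for arbitrarily small $h$ if and only if infinitely many of these intervals are nonempty. This is true when $m>2\pi s\gamma/(2-\gamma)$ and false when $m<2\pi s\gamma/(2-\gamma)$. The upper limit is therefore $2m/(m+2\pi s)$, read as $2$ when $m=\infty$. This is the stated formula.

(2) Suppose that $\beta(\alpha)=0$. Then $D(K)^2$ is comparable to $\min_{q\le K}\|q\alpha\|/q$. For $\alpha$ of constant type this is comparable to $K^{-2}$, and Theorem~\ref{T1} gives the first assertion. If $\alpha$ is not of constant type, choose a sequence $q\to\infty$ with $q\|q\alpha\|\to0$, and take $\ell=2\pi sq$. Theorem~\ref{T1} with $\eta=1/2$ gives $\delta_0\le CD(q)=o(1/\ell)$. When $\beta(\alpha)>0$, the assertion follows from (1).

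(3) For almost every $\alpha$, the denominators of the convergents satisfy $q_{n+1}=q_n^{1+o(1)}$. Then $\beta(\alpha)=0$ and $D(K)=K^{-1+o(1)}$, and Theorem~\ref{T1} applies.
\end{proof}

\end{document}
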